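\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hi}{\mathfrak H}
\newcommand{\Li}{\mathfrak L}
\newcommand{\Ni}{\mathfrak N}
\newcommand{\End}{\mathop{\mathcal End}}
\newcommand{\catqot}{/\hskip-3pt/}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{Thm*}{Main Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
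\newtheorem{Ex}[Thm]{Example}
\newtheorem*{Rem*}{Remark}

\title{Hilbert stability of curves in Grassmannians in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hilbert semistable limits of smooth curves of genus $g$ and degree $d$ in the Grassmannian of $r$-dimensional quotients of $\C^{d+r(1-g)}$, for all $r$ and all $d>8r(g-1)$. For $g\ge3$, this bound is optimal. In particular, the Hilbert linearization alone yields a compactification of the universal moduli space of vector bundles over the moduli space of stable curves. The result covers all linearizations between the Hilbert linearization and the one used by Schmitt.
\end{abstract}

\maketitle

\section*{Introduction}

Fix integers $g\ge2$, $r\ge1$, and $d$, and a complex vector space $V$ of dimension $\chi:=d+r(1-g)$. A curve $C$ in the Grassmannian $\mathfrak G:=\Gr(V,r)$ carries the restriction $E$ of the universal quotient bundle. Let $\Hi$ be the closure of the locus of smooth connected curves in the Hilbert scheme of subschemes of $\mathfrak G$ with Hilbert polynomial $dm+1-g$. For large $m$, it carries the ample $\SL(V)$-linearized line bundle $\Li_m$ with fibres $\det H^0(C,(\det E)^{m})$. One would like $\Hi\catqot_{\Li_m}\SL(V)$ to compactify the universal moduli space of semistable bundles over $\overline{\mathfrak M}_g$. For this, one has to show that a semistable point is a semistable curve with $V\cong H^0(E)$, and to say which pairs $(C,E)$ occur.

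In rank one, this was done by Caporaso \cite{Cap}, and in the optimal range $d>8(g-1)$ by Bini, Felici, Melo, and Viviani \cite{BFMV}. In rank two, the first assertion is due to Gieseker and Morrison \cite{GM}, who assume $d\ge1000g(g-1)$. The pairs which occur were studied by Teixidor \cite{Te}. In arbitrary rank, Schmitt settled the case of smooth curves \cite{S1}. In \cite{S2}, he recorded the singular case as open and avoided it by changing the linearization, following Nagaraj and Seshadri \cite{NS}.

We recall his construction. Let $\overline{\mathfrak Q}\to\overline{\mathfrak M}_g$ be the universal quot scheme of quotients $V\otimes\Oh_{C'}\to F$ on stable curves (\cite{Pa}, \cite[1.2]{S2}). Let $\Ni_k$, $k\gg0$, be its Grothendieck polarization with fibres $\det H^0(F\otimes\omega_{C'}^k)$, made ample by a twist from $\overline{\mathfrak M}_g$ which has no influence on stability. The smooth curves with $V\cong H^0(E)$ form an irreducible open subset $\mathfrak U\subset\Hi$. Let $\widehat\Hi\subset\Hi\times\overline{\mathfrak Q}$ be the closure of the graph of $\mathfrak U\to\overline{\mathfrak Q}$, and set
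$$
\Li_{a,m}:=\Li_m\boxtimes\Ni_k^{\otimes a},\qquad a\in\mathbb Q_{\ge0}.
$$
For $a=0$, (semi)stability means that of the image in $\Hi$. The Main Theorem of \cite{S2} treats $d\gg0$ and $a\gg0$, where the (semi)stable points are the so-called H-(semi)stable pairs. We treat all $a\ge0$, in the optimal range of degrees.

Let $C$ be a semistable curve of genus $g$ and $\pi\colon C\to C'$ its stable model. The components contracted by $\pi$ are called \emph{exceptional}. On a chain of such components, every vector bundle is a sum of line bundles. Let $E$ have rank $r$ and Euler characteristic $\chi$. We call $(C,E)$ a \emph{Gieseker pair}, if $E$ is non-trivial on each exceptional component and, on each exceptional chain, its summands are globally generated of total degree at most one. Then $\pi_*E$ is torsion free (see \cite{NS}, \cite[1.1]{Fr} for these facts). A \emph{Gieseker point} of $\widehat\Hi$ is a point such that $(C,E)$ is a Gieseker pair, $V\cong H^0(E)$, $H^1(E)=0$, and the second coordinate is a surjection $V\otimes\Oh_{C'}\to\pi_*E$, given by evaluation.

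A \emph{filtration} $F_\bullet$ of $E$ is an increasing sequence of saturated subsheaves $F_j$, $j\in\mathbb Z$, with $F_j=0$ for $j\ll0$ and $F_j=E$ for $j\gg0$. It is \emph{trivial}, if all but one of the sheaves $\gr_jE=F_j/F_{j-1}$ are supported on exceptional components. It induces the filtration of $\End E$ whose $j$-th term consists of the $f$ with $f(F_i)\subset F_{i+j}$ for all $i$. Put $\sigma:=\chi/(r(2g-2))$ and
$$
\Delta(F_\bullet):=\sum_jj\,\chi(\gr_j\End E),\qquad
\Theta(F_\bullet):=\sum_jj\bigl(\chi(\gr_jE)-\sigma\trk(\gr_jE)\bigr),
$$
where $\trk$ is the total rank defined below. For $\theta>0$, we say that the Gieseker pair is \emph{$\theta$-semistable}, if
$$
\Delta(F_\bullet)+2r\theta\,\Theta(F_\bullet)\ \ge\ 0
$$
for all filtrations. It is \emph{$\theta$-stable}, if in addition the inequality is strict for the non-trivial ones.

\begin{Thm*}
Assume $d>8r(g-1)$. There is an $m_0$, such that the following holds for all $m,k\ge m_0$ and all rational $a\ge0$.

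{\rm i)} Every $\Li_{a,m}$-semistable point of $\widehat\Hi$ is a Gieseker point. Every $\Li_m$-semistable point of $\Hi$ is the image of a Gieseker point.

{\rm ii)} A Gieseker pair comes from an $\Li_{a,m}$-(semi)stable point, if and only if it is $\theta$-(semi)stable for
\begin{equation}\label{theta}
\theta=\frac1{2\sigma}\Bigl(1-\frac1{rm}+\frac{2ak}{rm^2}\Bigr).
\end{equation}
\end{Thm*}

\begin{Rem*}
i) The case $a=0$ solves the problem left open in \cite{S2}. The case $a\gg0$ gives an explicit degree bound for the Main Theorem of \cite{S2} and a short description of H-(semi)stability (Corollary~\ref{H}). For $r\ge2$, the semistable loci in these two cases differ in general (Example~\ref{wall}).

ii) For all $r\ge1$ and $g\ge3$, part i) fails when $d=8r(g-1)$ (Proposition~\ref{sharp}).

iii) In ranks one and two, the cited results cover all connected curves in the Hilbert scheme. For $r\ge6$, the restriction to $\Hi$ is necessary (Proposition~\ref{other}). We do not decide whether it is necessary for $r=3,4,5$, and we give no value for $m_0$.
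\end{Rem*}

The proof uses one parameter families. A semistable limit minimizes a height (see Wang and Xu \cite[\S2]{WX}). We compare this height with a combination of Chern numbers of vector bundles on the minimal regular model. One inequality comes from elementary modifications in the manner of Langton \cite{La}. The opposite one, Theorem~\ref{main}, is the main step. There, we remove the quotient which carries $H^1$ and average over twists by its elementary divisors.

\subsection*{Notation}
We work over $\C$. For a component $\Gamma$ of a semistable curve $C$, set $\omega_\Gamma:=\deg\omega_{C|\Gamma}$, and let $\trk F:=\sum_\Gamma\omega_\Gamma\rk F_{|\Gamma}$. For curves named by other letters, $\omega_Y$ is the dualizing sheaf. We write $z_+:=\max\{z,0\}$. Until the end of Section~2, we assume $d>8r(g-1)$, i.e., $\sigma>7/2$.

\section{Preliminaries}

\subsection{Filtrations}\label{filt}
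A filtration of $E$ induces a filtration by subbundles on the normalization of $C$, with graded pieces $\widetilde\gr_j$. Set $w_\Gamma:=\sum_jj\rk(\gr_jE)_{|\Gamma}$. Two flags in a vector space have a common adapted basis. So, at a node $N$, the completed stalk of $E$ has a basis $v_1,\dots,v_r$ adapted to the flags on both branches. Let $u_i$ and $u_i'$ be the indices at which $v_i$ enters these flags, and put $\delta_{N,i}:=u_i-u_i'$.

\begin{Lem}\label{explicit}
One has
\begin{align*}
\Delta(F_\bullet)&=2r\sum_jj\deg\widetilde\gr_j-2\sum_\Gamma w_\Gamma\deg E_{|\Gamma}+\sum_N\sum_{i<l}|\delta_{N,i}-\delta_{N,l}|,\\
\Theta(F_\bullet)&=\sum_jj\deg\widetilde\gr_j-\bigl(\sigma+\tfrac12\bigr)\sum_\Gamma w_\Gamma\omega_\Gamma+\tfrac12\sum_{N,i}|\delta_{N,i}|
=\sum_j\bigl(\sigma\trk F_j-\chi(F_j)\bigr).
\end{align*}
\end{Lem}

\begin{proof}
Comparing $E/F_j$ with the corresponding quotient on the normalization gives
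$$
\sum_jj\chi(\gr_jE)=\sum_jj\chi(\widetilde\gr_j)-\sum_{N,i}\min\{u_i,u_i'\}
=\sum_jj\deg\widetilde\gr_j-\tfrac12\sum_\Gamma w_\Gamma\omega_\Gamma+\tfrac12\sum_{N,i}|\delta_{N,i}|.
$$
Apply this to $E$ and to $\End E$. The last expression for $\Theta$ follows by partial summation.
\end{proof}

On a smooth curve, $\Delta=2r\Theta$, so that $\theta$-(semi)stability is Mumford-(semi)stability.

\subsection{Models and lattices}\label{setup}
Let $R:=\C[[t]]$ and $\KK:=\C((t))$. A \emph{base change} is a substitution $t\mapsto t^N$. Fix a $\KK$-point of $\mathfrak U$, with curve $X$ and bundle $E_X$. After a base change, the minimal regular model $S$ of $X$ has a semistable special fibre $S_0$ with smooth components. We always assume this. Let $K$ be the class of $\omega_{S/R}$. Classes on $S$ are identified with their pullbacks to blow ups of $S$.

A \emph{model} is a vector bundle on $S$ which extends $E_X$. Fix generators for the determinant of cohomology of $E_X$ and for the Deligne pairings $\langle\det E_X,\det E_X\rangle$ and $\langle\det E_X,\omega_X\rangle$ \cite{De}. An extension $\G$ of $E_X$ to $S$, or to a blow up of $S$, defines lattices in these three $\KK$-lines. Their degrees are denoted by $\lambda(\G)$, $c_1(\G)^2$, and $c_1(\G)K$; larger lattices have larger degree. Thus,
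$$
\lambda(\G)=\deg H^0(\G)-h^1(\G),\qquad\lambda(\G)-\lambda(\G')=\chi(\G/\G')\quad\hbox{for }\G'\subset\G.
$$
We use $\lambda$ in the same way for extensions of other bundles. For a model $\G$, set
$$
\Delta(\G):=c_1(\G)^2-rc_1(\G)K-2r\lambda(\G),\qquad\Theta(\G):=\sigma c_1(\G)K-\lambda(\G),
$$
and let $\Phi_\theta:=\Delta+2r\theta\Theta$, $\Phi_\infty:=\Theta$. By Riemann--Roch, $\Delta(\G)+\lambda(\End\G)$ does not depend on $\G$.

If $\G'\subset\G$ are models and $Q:=\G/\G'$ has the cycle $D$, then
\begin{equation}\label{elem}
\begin{aligned}
\Delta(\G')-\Delta(\G)&=-2Dc_1(\G)+D^2+rKD+2r\chi(Q),\\
\Theta(\G')-\Theta(\G)&=\chi(Q)-\sigma KD.
\end{aligned}
\end{equation}
In particular, twisting by a vertical divisor $Z$ preserves $\Delta$, and
\begin{equation}\label{twist}
2\Theta(\G(-Z))-2\Theta(\G)=2Zc_1(\G)-rZ^2-r(2\sigma+1)KZ.
\end{equation}

A \emph{lattice} will be an $R$-lattice $\Lambda\subset H^0(E_X)$. Choose a sequence of point blow ups $S'\to S$ on which the rational map to $\Gr(\Lambda,r)$ is a morphism. Let $\E_\Lambda$ be the pullback of the universal quotient, and $L:=c_1(\E_\Lambda)$. Define
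$$
h_\infty(\Lambda):=\sigma LK-\deg\Lambda,\qquad
h_\theta(\Lambda):=L^2-rLK-2r\deg\Lambda+2r\theta\,h_\infty(\Lambda).
$$
If $\E_\Lambda$ is pulled back from a model $\E$ with $H^1(\E)=0$ and $H^0(\E)=\Lambda$, then $h_\theta(\Lambda)=\Phi_\theta(\E)$.

\subsection{Heights}
A lattice $\Lambda$ determines a specialization $x_\Lambda\in\widehat\Hi$ of the given $\KK$-point, up to $\GL(V)$. Let $\Li$ be $\Li_m$ or $\Ni_k$. Its fibres are quotients of a polynomial representation of $\GL(V)$, of degree $w=rm(dm+1-g)$ or $w=\chi(1+k/\sigma)$, respectively. So $\Lambda$ defines a lattice $\Li_\Lambda$ in the generic fibre of $\Li$, and we put
$$
H_\Li(\Lambda):=\deg\Li_\Lambda-\frac w\chi\deg\Lambda.
$$
Given integral weights $u=(u_i)$ on a basis of $V$, the Hilbert--Mumford weight $\mu_\Li(x,u)$ is $\frac w\chi\sum u_i$ minus the least weight of a coordinate not vanishing at $x$. Both $H$ and $\mu$ are extended linearly to $\Li_{a,m}$. The next lemma is well known.

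\begin{Lem}\label{height}
The point $x_\Lambda$ is semistable, if and only if $\Lambda$ minimizes $H$ after every base change. It is stable, if and only if $\Lambda$ is always the only minimizer up to powers of $t$.
\end{Lem}

\begin{proof}
Write $\Lambda=\bigoplus Rv_i$ and a second lattice as $\Lambda'=\bigoplus Rt^{u_i}v_i$. If $f$ runs through the coordinates of the $R$-point defined by $\Lambda$, then
$$
H(\Lambda')-H(\Lambda)=\frac w\chi\sum u_i-\min_f\bigl({\rm weight}(f)+{\rm ord}_tf\bigr)\ \ge\ \mu(x_\Lambda,u).
$$
For given $u$, equality holds if the family is constant modulo a large power of $t$. A base change achieves this.
\end{proof}

\begin{Lem}\label{expand}
Up to terms independent of $\Lambda$,
$$
H_{\Li_m}(\Lambda)=\frac{m^2}2h_{1/(2\sigma)}(\Lambda)+O(m),\qquad H_{\Ni_k}(\Lambda)=\frac k\sigma h_\infty(\Lambda)+O(1),
$$
where the implied constants depend on $\Lambda$. On those lattices for which $x_\Lambda$ is a Gieseker point, $H_{\Li_{a,m}}(\Lambda)=\frac{m^2}2\Phi_\theta(\E_\Lambda)+{\rm const}$, with $\theta$ as in \eqref{theta}.
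\end{Lem}

\begin{proof}
Let $\mathcal C$ be the closure of $X$ in $\Gr(\Lambda,r)$ and $\mathcal F$ the extension of $E_X$ generated by $\Lambda$ on the stable model. Up to constants, the two degrees are $\lambda(\Oh_{\mathcal C}(m))=\frac12m^2L^2+O(m)$ \cite{KM} and $\lambda(\mathcal F\otimes\omega^k)=\lambda(\mathcal F)+kLK$. At a Gieseker point, $\mathcal C$ is semistable and $\mathcal F$ is the direct image of $\E_\Lambda$. Then the first degree is $\frac12(m^2L^2-mLK)$, and $\lambda(\mathcal F)=\lambda(\E_\Lambda)=\deg\Lambda$. Now use $d/\chi=1+1/(2\sigma)$.
\end{proof}

\begin{Rem}\label{finite}
For $m,k$ beyond a bound independent of $x$ and $u$, the weights $\mu_{\Li_m}(x,u)$ and $\mu_{\Ni_k}(x,u)$ are polynomials of degree at most two in $m$ and one in $k$ \cite{KM}. They are thus determined by five linearizations. For each of these, only finitely many functions of $u$ occur as $x$ and the basis vary, and they are rational and piecewise linear. This has two consequences.

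(a) $\widehat\Hi$ is a finite union of subsets on each of which $\Li_{a,m}$-semistability is constant, for all $(a,m,k)$.

(b) If the leading coefficient of one of these polynomials is positive for a given $x$, all bases, and all non-constant $u$, then $x$ is stable for $m\gg0$ or $k\gg0$, respectively.
\end{Rem}

\subsection{Bundles on blow ups}
Let $e_i$ be the total transforms of the exceptional curves of $S'\to S$. They are effective, $e_i^2=-1$, and $e_ie_j=0$ for $i\ne j$. The class of $\omega_{S'/R}$ is $K':=K+\sum e_i$.

\begin{Lem}\label{blow}
Let $\G$ be a bundle of rank $r$ on $S'$, $\B$ the reflexive hull of its direct image on $S$, and $\beta_i:=c_1(\G)e_i$. Then $2r(\lambda(\B)-\lambda(\G))\ge\sum_i(\beta_i^2+r\beta_i)_+$.
\end{Lem}

\begin{proof}
By induction, we may assume that there is only one blow up. The Leray spectral sequence gives $\lambda(\B)\ge\lambda(\G)$. Passing to $\G(-e)$ preserves $\B$, lowers $\lambda(\G)$ by $\beta+r$, and raises $\beta$ by $r$. So it preserves $2r(\lambda(\B)-\lambda(\G))-\beta^2-r\beta$. This number is non-negative when $-r\le\beta\le0$, hence always.
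\end{proof}

\section{Proof of the Main Theorem}

\subsection{Comparison of lattices and models}

\begin{Thm}\label{main}
Let $1/(2\sigma)\le\theta\le\infty$. For every lattice $\Lambda$, there is a model $\G$ with $\Phi_\theta(\G)\le h_\theta(\Lambda)$. The inequality can be made strict, unless $\E_\Lambda$ is pulled back from a model $\E$ with $H^1(\E)=0$ and $H^0(\E)=\Lambda$.
\end{Thm}

Write $\E:=\E_\Lambda$ and $\omega':=\omega_{S'/R}$. Relative duality \cite{Kl} gives
$$
{\rm Hom}(\mathcal F,\omega'\otimes\KK/R)={\rm Hom}_R(H^1(\mathcal F),\KK/R)
$$
for every coherent sheaf $\mathcal F$ on $S'$. For $\mathcal F=\E$, this module has finite length. Let $\eta_1,\dots,\eta_n$ generate it, let $\E^\flat$ be the intersection of their kernels, and set $Q:=\E/\E^\flat$. The sheaf $\omega'\otimes\KK/R$ has no subsheaves of dimension zero. Thus, $Q$ is pure of dimension one or zero, and $\E^\flat$ is locally free. By duality, $h^1(Q)=h^1(\E)$, whence
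\begin{equation}\label{degL}
\deg\Lambda\ \le\ \deg H^0(\E)=\lambda(\E^\flat)+h^0(Q).
\end{equation}
At the generic point of each vertical curve, $Q$ is a sum of $r$ cyclic modules. Their lengths define divisors $Z_1\ge\dots\ge Z_r\ge0$. Let $D:=\sum Z_j$. A bar denotes push forward to $S$.

\begin{Lem}\label{special}
One has {\rm i)} $h^0(Q)\le K\overline D$ and {\rm ii)} $\sum_j(K'+Z_j)Z_j\ge0$.
\end{Lem}

\begin{proof}
As $H^1(\Oh_{S'})$ is free, duality shows that each section of $\omega'\otimes\KK/R$ lifts to $H^0(\omega_X)$.

Ad i): Filter $Q$ by the successive kernels of $\eta_1,\eta_2,\dots$. A graded piece with cycle $Z$ embeds into $\omega'\otimes\KK/R$ and therefore into $\omega'(Z)/\omega'$. Its sections lie in
$$
H^0(\omega'(Z))/H^0(\omega')\ \subset\ H^0(\omega_{S/R}(\overline Z))/H^0(\omega_{S/R}).
$$
Filter the last module by the order of the pole in $t$. The $j$-th graded piece embeds into $H^0(\omega_{Y_j})$, where $Y_j$ is the reduced curve on which $\overline Z$ has multiplicity at least $j$. A connected subcurve $Y\subset S_0$ of arithmetic genus $p$ satisfies $h^0(\omega_Y)=p\le KY$. This is clear for $p=0$ and for $Y=S_0$, and otherwise $KY=2p-2-Y^2\ge2p-1$. Since $\sum Y_j=\overline Z$ and the cycles $Z$ add up to $D$, i) follows.

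Ad ii): Apply $\eta_1,\dots,\eta_n$ to a basis of $\Lambda$ and lift the results. This gives a matrix with entries in $H^0(\omega_X)$ whose columns generate $Q$ modulo $\omega'^{\oplus n}$. Let $\Gamma$ be a vertical curve and $z_j$ its multiplicity in $Z_j$. The negative exponents in the Smith normal form of the matrix along $\Gamma$ are the non-zero ones among the $-z_j$. Hence, the minors of size $j$ are sections of $\omega'^{\otimes j}(Z_1+\dots+Z_j)$, and, if $z_j>0$, one of them does not vanish identically on $\Gamma$. So $jK'+Z_1+\dots+Z_j$ has non-negative degree on each component of $Z_j$. With $Z_{r+1}:=0$,
$$
\sum_j(K'+Z_j)Z_j=\sum_j(jK'+Z_1+\dots+Z_j)(Z_j-Z_{j+1})\ \ge\ 0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\B$ be the reflexive hull of the direct image of $\E^\flat$ on $S$. It is a model with $c_1(\B)=\overline L-\overline D$. Set
\begin{gather*}
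\alpha_i:=Le_i\ge0,\qquad s_i:=De_i,\qquad\beta_i:=\alpha_i-s_i,\\
P:=rK\overline D\ge0,\qquad A:=-\overline D^2,\qquad B:=-r\sum_j\overline Z_j^2.
\end{gather*}
Then $L^2=\overline L^2-\sum\alpha_i^2$, and we have the estimates
\begin{gather}
\overline D\,\overline L\ge\sum\alpha_is_i,\qquad
0\le A\le B\le P-\sum(s_i^2-rs_i)_+,\label{est1}\\
2r\bigl(\deg\Lambda-\lambda(\B)\bigr)\le2P-\sum(\beta_i^2+r\beta_i)_+.\label{est2}
\end{gather}
Indeed, the first one says $DL\ge0$. The inequalities $0\le A\le B$ hold, because the intersection form on vertical divisors is negative semidefinite. With $s_{ij}:=Z_je_i$, Lemma~\ref{special} ii) reads $P-B\ge\sum_ir\sum_j(s_{ij}^2-s_{ij})$. Here, the $i$-th term is non-negative by integrality, and at least $s_i^2-rs_i$ by Cauchy--Schwarz. Finally, \eqref{est2} combines \eqref{degL}, Lemma~\ref{special} i), and Lemma~\ref{blow}.

For $\theta=\infty$, we take $\G=\B$ and find
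\begin{equation}\label{infty}
2r\bigl(\Theta(\B)-h_\infty(\Lambda)\bigr)\le2(1-\sigma)P-\sum(\beta_i^2+r\beta_i)_+\le0.
\end{equation}
For $\theta<\infty$, \eqref{est2} gives
$$
\Phi_\theta(\B)-h_\theta(\Lambda)\le-2\overline D\,\overline L-A+(3+2\theta-2\sigma\theta)P+\sum\bigl(\alpha_i^2-(1+\theta)(\beta_i^2+r\beta_i)_+\bigr).
$$
Let $Z$ run through the $r^3$ divisors $\overline Z_{j_1}+\overline Z_{j_2}+\overline Z_{j_3}$. The mean of $rZ$ is $3\overline D$, and that of $-r^2Z^2$ is $6A+3B$. By \eqref{twist}, the mean of $\Phi_\theta(\B(-Z))-\Phi_\theta(\B)$ is
$$
3\theta\bigl(2\overline D\,\overline L+4A+B-(2\sigma+1)P\bigr).
$$
Put $y:=\min\{3\theta,1/2\}$ and $c:=\max\{y,5y-1\}$, so that $(4y-1)A+yB\le cB$. Give the twists the total weight $y/(3\theta)$ and $\B$ the weight $1-y/(3\theta)$. By \eqref{est1}, the weighted mean of $\Phi_\theta(\G)-h_\theta(\Lambda)$ over these models is at most $\gamma P+\sum T_i$, where
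\begin{align*}
\gamma&:=c+3+2\theta-2\sigma\theta-(2\sigma+1)y,\\
T_i&:=\alpha_i^2-(2-2y)\alpha_is_i-(1+\theta)(\beta_i^2+r\beta_i)_+-c(s_i^2-rs_i)_+.
\end{align*}

We claim $\gamma<0$. If $\theta\ge1/6$, then $\gamma=4-\sigma-2(\sigma-1)\theta\le(13-4\sigma)/3<0$. If $\theta\le1/6$, then $\gamma$ is the larger of the numbers
$$
3+2\theta-8\sigma\theta\qquad\hbox{and}\qquad2(1-2\sigma\theta)+2\theta(7-2\sigma).
$$
Both are negative, because $2\sigma\theta\ge1$ and $\sigma>7/2$.

Next, we claim $T_i\le0$, and drop the index. If $\beta\le0$, then $s\ge\alpha\ge0$ and $T\le\alpha^2-\alpha s\le0$. If $\beta>0$, substituting $\alpha=\beta+s$ and using $2y\le1$ yields
$$
T\le-\theta\beta^2+2y\beta(s-r)-(1-2y)s^2-c(s^2-rs)_+.
$$
This is negative for $s\le r$. For $s>r$, the first two terms add up to at most $y^2(s-r)^2/\theta\le3y(s-r)^2$. The last two add up to at most $-(1-2y+c)(s-r)^2\le-3y(s-r)^2$.

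So one of the models satisfies the asserted inequality. If none satisfies it strictly, then $\Lambda=H^0(\E)$, $P=0$, and all terms $T_i$, or all terms in \eqref{infty}, vanish. By Lemma~\ref{special} i), $h^0(Q)=0$. As $Q$ is globally generated, $Q=0$. Thus, $H^1(\E)=0$, $s_i=0$, and $\beta_i=\alpha_i$, which forces $\alpha_i=0$ for all $i$. The morphism $S'\to\Gr(\Lambda,r)$ therefore factors through $S$.
\end{proof}

\begin{Prop}\label{langton}
Let $\G$ be a model and $0<\theta\le\infty$.

{\rm i)} There is a model $\G'$ with $\Phi_\theta(\G')\le\Phi_\theta(\G)$ which equals $\G$ outside the exceptional components of $S_0$ and is globally generated on each of them.

{\rm ii)} If $\theta\ge1/(2\sigma)$, then $h_\theta(H^0(\G))\le\Phi_\theta(\G)$.
\end{Prop}

\begin{proof}
Suppose that the last Harder--Narasimhan quotient $Q$ of some $\G_{|\Gamma}$ has negative degree, and let $\rho$ be its rank. Then $H^0(Q)=0$ and $\chi(Q)\le0$. Moreover,
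$$
-2\rho\deg\G_{|\Gamma}+\rho^2\Gamma^2+2r\chi(Q)\le0.
$$
If $\Gamma$ has positive genus, this follows from $r\chi(Q)\le r\deg Q\le\rho\deg\G_{|\Gamma}$. If $\Gamma$ is rational, it follows from $\Gamma^2\le-2$, $Q=\Oh(n)^{\oplus\rho}$, and $\deg\G_{|\Gamma}\ge r(n+1)-\rho$. By \eqref{elem}, passing to the kernel of $\G\to Q$ changes $\Delta$ by at most $r\rho K\Gamma$ and $\Theta$ by at most $-\sigma\rho K\Gamma$. So $\Phi_\theta$ does not increase, if $K\Gamma=0$ or $\theta\ge1/(2\sigma)$.

This step preserves $\Lambda:=H^0(\G)$, which generates $E_X$. Hence, it can be repeated only finitely often. Using exceptional components only, we get i). Using all components, we may assume in ii) that $c_1(\G)$ is nef on $S_0$. Now $L=c_1(\G)-Z$ with $Z$ effective and vertical. Thus, $L^2-c_1(\G)^2=-Z(L+c_1(\G))\le0$, $LK\le c_1(\G)K$, and $\deg\Lambda\ge\lambda(\G)$. The coefficient of $LK$ in $h_\theta$ is non-negative, and ii) follows.
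\end{proof}

\subsection{Minimizing models}

\begin{Prop}\label{good}
Let $0<\theta\le\infty$. Suppose that the model $\G$ minimizes $\Phi_\theta$ and is globally generated on each exceptional component of $S_0$. Then $\Lambda:=H^0(\G)$ generates $\G$, and $x_\Lambda$ is a Gieseker point. Its pair $(C,E)$ is obtained from $(S_0,\G_{|S_0})$ by contracting the exceptional components on which $\G$ is trivial.
\end{Prop}

\begin{proof}
Define $(C,E)$ by this contraction. The bundle $\G$ descends to the contracted surface, whose singularities are of type $A$.

\emph{Step 1: $(C,E)$ is a Gieseker pair.} Let $\Xi_1\subset S_0$ be a maximal exceptional chain. Let $n$ be the largest total degree of a summand of $\G_{|\Xi_1}$, attained by $\rho$ summands. Then $\deg\G_{|\Xi_1}\le r(n-1)+\rho$. The local sections of these summands which vanish at both ends of $\Xi_1$ form a saturated subsheaf $F\subset\G_{|S_0}$ with $\chi(F)=\rho(n-1)$. The preimage of $F$ in $\G$, multiplied by $t^{-1}$, is a model $\G'\supset\G$ with $\G'/\G\cong F$. We have
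$$
\Delta(\G')-\Delta(\G)=2\rho\deg\G_{|\Xi_1}-2\rho^2-2r\rho(n-1)\le0,\qquad\Theta(\G')-\Theta(\G)=-\rho(n-1).
$$
Minimality gives $n\le1$.

\emph{Step 2: quotients of rank one.} Let $Y\subset S_0$ be a subcurve, $Q$ a pure quotient of $\G$ of rank one on $Y$, and $\tau:=\chi(Q)-\sigma KY$. Minimality and \eqref{twist} give $2Yc_1(\G)\ge rY^2+r(2\sigma+1)KY$. By \eqref{elem}, passing to the kernel of $\G\to Q$ changes $\Theta$ by $\tau$ and $\Delta$ by at most $2r\tau-rY^2$. These numbers cannot both be negative, so $\tau\ge Y^2/2$. In other words,
$$
\chi(Q)-\chi(\omega_Y)\ge(\sigma-\tfrac12)KY.
$$
Now let $\nu\colon\widetilde Y\to C$ be a connected partial normalization of a subcurve and $M$ an invertible quotient of $\nu^*E$. Let $Y\subset S_0$ consist of the components of $\widetilde Y$ and the contracted chains over the nodes of $\widetilde Y$. Then $M$ induces a quotient $Q$ as above with $\chi(Q)\le\chi(M)$, and $\chi(\omega_Y)\ge\chi(\omega_{\widetilde Y})$. Therefore,
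\begin{equation}\label{rankone}
\chi(M)-\chi(\omega_{\widetilde Y})\ge(\sigma-\tfrac12)\deg\nu^*\omega_C.
\end{equation}

\emph{Step 3: cohomology.} Let $\Xi$ be the union of the exceptional components of $C$ and $Z\subset C$ a subscheme of length at most two. Suppose that $\eta\colon I_ZE\to\omega_C$ is non-zero on a component $\Gamma\not\subset\Xi$. The quotient of $E$ by the saturation of $\ker\eta$ is the direct image of a line bundle $M$ on a partial normalization of its support. Let $\nu\colon\widetilde Y\to C$ be the connected component containing $\Gamma$. By duality, $\eta$ embeds $I_ZM$ into $\omega_{\widetilde Y}$, and \eqref{rankone} gives
$$
3\le3\deg\nu^*\omega_C<{\rm length}(\nu^{-1}Z)\le4.
$$
Length four occurs only if $Z$ consists of two nodes with two preimages each. But then $\deg\nu^*\omega_C\ge2$, a contradiction. So every $\eta$ takes values in $\omega_\Xi$, and Serre duality yields
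\begin{equation}\label{h1}
h^1(C,I_ZE)=h^1(\Xi,I_{Z\cap\Xi}E_{|\Xi}).
\end{equation}
The right hand side vanishes, unless $Z$ has length two and lies in one chain. In particular, $H^1(E)=0$, and $E$ is globally generated. In the remaining case, the retraction of the chain onto one of its components embeds $Z$. A summand of degree one on that component separates $Z$, so that \eqref{h1} is less than $r$. Thus, $H^0(E)\to E_{|Z}$ has rank greater than $r$ for every $Z$ of length two, and $C\to\Gr(H^0(E),r)$ is a closed embedding.

Finally, let $Z$ consist of the two ends of a maximal chain $\Xi_1\subset C$. Then $I_ZE=E_{|\Xi_1}(-Z)\oplus I_{\Xi_1}E$, and \eqref{h1} gives $H^1(I_{\Xi_1}E)=0$. So $H^0(E)$ surjects onto $H^0(E_{|\Xi_1})$, which is the fibre of $\pi_*E$ at the node $\pi(\Xi_1)$. Hence, $\pi_*E$ is globally generated. Since $H^1(E)$ and $R^1\pi_*E$ vanish, $H^0$ and $\pi_*$ commute with restriction to the special fibre, and the proposition follows.
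\end{proof}

\subsection{Proof of part i)}
First, suppose that a lattice $\Lambda$ minimizes $h_\theta$ for some $\theta\in[1/(2\sigma),\infty]$. By Proposition~\ref{langton} ii), $h_\theta(\Lambda)\le\Phi_\theta(\G)$ for all models $\G$. By Theorem~\ref{main}, $\Lambda=H^0(\E)$ for a globally generated model $\E$ with $\Phi_\theta(\E)=h_\theta(\Lambda)$. Proposition~\ref{good} shows that $x_\Lambda$ is a Gieseker point.

If the first assertion of i) were false, Remark~\ref{finite} (a) would give a single point $x$ which is not a Gieseker point and is semistable for a sequence $(a_n,m_n,k_n)$ with $m_n,k_n\to\infty$. Write $x=x_\Lambda$ for a $\KK$-point of $\mathfrak U$. Then $\Lambda$ minimizes all the corresponding heights. Normalize them to vanish at $\Lambda$ and divide by $m_n^2+a_nk_n$. By Lemma~\ref{expand}, a subsequence converges pointwise to a positive multiple of $h_\theta-h_\theta(\Lambda)$, for some $\theta\in[1/(2\sigma),\infty]$. So $\Lambda$ minimizes $h_\theta$, a contradiction.

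For the second assertion, semistability being open, it suffices to show that an $\Li_m$-semistable smooth curve $C$ lies in $\mathfrak U$. Suppose $W\subset V$ generates a subsheaf of $E$ of corank at least $\rho$. Give $W$ the weight $0$ and a complement the weight $1$. Every Pl\"ucker coordinate not vanishing on $C$ has weight at least $\rho$, so semistability implies $\codim W\ge\rho\chi/r$. For $\rho=r$, this shows that $V\to H^0(E)$ is injective. A non-zero map $E\to\omega_C$ would give $g\ge\chi/r>7(g-1)$. Hence, $H^1(E)=0$ and $V\cong H^0(E)$.\qed

\subsection{Analysis of semistability}
Let $(\mathcal C,\E)$ be a family over $R$ with generic fibre $(X,E_X)$ whose special fibre is a Gieseker pair $(C,E)$. Let $p\colon S\to\mathcal C$ be the minimal resolution. We write $\E$ for $p^*\E$, too. A model $\G$ \emph{induces} the filtration of $E$ in which $F_j$ is the saturation of the image of $\E\cap t^{-j}p_*\G$. This filtration depends only on the stalks of $\G$ at the generic points of $C$. Diagonalizing there, one sees that $\End\G$ induces the associated filtration of $\End E$.

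\begin{Prop}\label{weights}
{\rm i)} If $\G$ induces $F_\bullet$, then $\Delta(\G)-\Delta(\E)\ge\Delta(F_\bullet)$ and $\Theta(\G)-\Theta(\E)\ge\Theta(F_\bullet)$.

{\rm ii)} After a base change, any given filtration is induced by a model for which both inequalities are equalities.
\end{Prop}

\begin{proof}
Note that $(c_1(\E)-c_1(\G))K=\sum j\trk(\gr_jE)$. Let $(\A,\A')$ be $(\E,\G)$ or $(\End\E,\End\G)$, and let $A:=\A_{|C}$. Both inequalities then take the form
\begin{equation}\label{lam}
\lambda(\A)-\lambda(\A')\ge\sum_jj\chi(\gr_jA).
\end{equation}
Multiplying $\A'$ by $t$ adds $\chi(A)$ to both sides, so we may assume $\A'\subset\A$. The right hand side becomes $\sum_{j\ge0}\chi(A/F_jA)$.

Ad i): The left hand side is $\chi(\A/p_*\A')+h^0(R^1p_*\A')$. The $j$-th $t$-adic graded piece of $\A/p_*\A'$ surjects onto $A/F_jA$ with kernel of finite length. This proves \eqref{lam}.

Ad ii): Assume $F_{-1}=0$ and $F_n=E$. After a base change of order $N>2n$, the family is constant modulo $t^N$. Let $\mathcal J\subset\E$ be the preimage of $\sum t^jF_j$, and let $\G$ be $p^*\mathcal J$ modulo torsion. Away from the nodes, $\mathcal J$ has the form $\bigoplus t^{u_i}\Oh v_i$. At a node, $\mathcal C$ is given by $zz'=t^M$, $M\ge N$, and $S_0$ contains a chain $\Gamma_0,\dots,\Gamma_M$ whose ends are the two branches. Here, $z$ vanishes of order $l$ on $\Gamma_l$. In a basis as in \ref{filt}, the $i$-th summand of $\mathcal J$ is $(t^{u_i}z,t^{u_i'})$, if $u_i\le u_i'$, and $(t^{u_i},t^{u_i'}z')$ otherwise. So $\G=\bigoplus_i\Oh(-\sum_l\varphi_i(l)\Gamma_l)v_i$ near the chain, with
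$$
\varphi_i(l)=\min\{u_i+l,u_i'\}\qquad\hbox{or}\qquad\varphi_i(l)=\min\{u_i,u_i'+M-l\},
$$
respectively. Thus, $\G$ is a model which induces $F_\bullet$.

As $M>2n$, all the functions $\varphi_i$ and $\varphi_i-\varphi_{i'}$ are monotone with steps of size at most one. Hence, near the chain, the $j$-th $t$-adic graded piece of $\A/\A'$ on $S$ is a sum of structure sheaves of reduced curves $\bigcup_{\varphi(l)>j}\Gamma_l$, each an initial or a final segment of the chain. Its direct image under $p$ is therefore $A/F_jA$, and its higher direct image vanishes. This gives equality in \eqref{lam}.
\end{proof}

\begin{Lem}\label{bounded}
Suppose $E_X$ is geometrically semistable and $\theta>0$ is rational. Then $\Phi_\theta$ attains a minimum on the set of models.
\end{Lem}

\begin{proof}
The values are discrete, so we only need a lower bound, and we may make a base change. The bundle $\End E_X$ is semistable. By Faltings \cite{Fa}, there is a bundle $\mathcal F\ne0$ on $S$, such that $\End E_X\otimes\mathcal F_{|X}$ has no cohomology. Up to a constant, $\rk\mathcal F\cdot\Delta(\G)$ equals $-\lambda(\End\G\otimes\mathcal F)=h^1(\End\G\otimes\mathcal F)$. So $\Delta$ is bounded from below. Up to a constant, $2r\Theta-\Delta$ equals $-\xi^2$, where $\xi:=c_1(\G)-r(\sigma+\frac12)K$. The class $\xi$ has degree zero on the fibres and varies only by vertical divisors. The intersection form is negative definite on these modulo $S_0$, so $-\xi^2$ is bounded from below, too.
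\end{proof}

\subsection{Proof of part ii)}
We first show that stable points exist. Take the constant family $\E$ given by a stable bundle on a smooth curve. By Lemma~\ref{explicit} and Proposition~\ref{weights} i), $\E$ is the only minimizer of $\Phi_\theta$ up to powers of $t$, for $0<\theta\le\infty$. By Theorem~\ref{main}, the same holds for $H^0(\E)$ and the functions $h_{1/(2\sigma)}$ and $h_\infty$. In a constant family, Hilbert--Mumford weights are differences of heights. So Lemma~\ref{expand} and Remark~\ref{finite} (b) show that this point is stable for $\Li_m$ and for $\Ni_k$, once $m_0$ is large. It is then stable for all $\Li_{a,m}$.

Now fix $(a,m,k)$, define $\theta$ by \eqref{theta}, and let $H$ be the height for $\Li_{a,m}$. Let $(C,E)$ be a Gieseker pair. Its deformations are unobstructed, and the stack of bundles of rank $r$ and degree $d$ on smooth curves of genus $g$ is irreducible. So we may choose a smoothing $(\mathcal C,\E)$ whose generic fibre is a geometrically stable bundle and defines an $\Li_{a,m}$-stable point of $\mathfrak U$. Put $\Lambda:=H^0(\E)$.

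Suppose $(C,E)$ is $\theta$-semistable. By Proposition~\ref{weights} i), $\E$ minimizes $\Phi_\theta$ after every base change. By Proposition~\ref{good}, $x_\Lambda$ is a Gieseker point with pair $(C,E)$. As the GIT quotient is projective, there is, after a base change, a lattice $\Lambda'$ with $x_{\Lambda'}$ semistable. This is a Gieseker point by part i), so that $H(\Lambda)\le H(\Lambda')$ by Lemma~\ref{expand}. Lemma~\ref{height} shows that $x_\Lambda$ is semistable.

Suppose $(C,E)$ is even $\theta$-stable, and let $\Lambda'$ be any minimizer of $H$ after some base change. Then $x_{\Lambda'}$ is semistable, hence a Gieseker point, and $\Phi_\theta(\E_{\Lambda'})=\Phi_\theta(\E)$. So $\E_{\Lambda'}$ induces a trivial filtration. After multiplication by a power of $t$, it agrees with $\E$ at the generic points of the non-exceptional components. In a Gieseker pair, no non-zero section is supported on the exceptional components. Therefore, both $\Lambda$ and $\Lambda'$ consist of all the sections of $E_X$ which are regular at those generic points. Thus, $\Lambda'=\Lambda$, and $x_\Lambda$ is stable.

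Conversely, suppose $(C,E)$ comes from a semistable point, which is then $x_\Lambda$. Given a filtration $F_\bullet$, make a base change and choose $\G$ as in Proposition~\ref{weights} ii). By Lemma~\ref{bounded} and Propositions~\ref{langton} i) and \ref{good}, the minimum of $\Phi_\theta$ is attained at a model which defines a Gieseker point. By Lemmas~\ref{height} and \ref{expand}, it is therefore attained at $\E$. Hence,
$$
\Delta(F_\bullet)+2r\theta\Theta(F_\bullet)=\Phi_\theta(\G)-\Phi_\theta(\E)\ge0.
$$
If equality holds, let $\G'$ be obtained from $\G$ as in Proposition~\ref{langton} i). By Proposition~\ref{good}, $H^0(\G')$ generates $\G'$ and minimizes $H$. If $x_\Lambda$ is stable, then $\G'=t^j\E$ for some $j$, and $F_\bullet$ is trivial.\qed

\section{Properties of the quotients}

\subsection{Moduli spaces and H-stability}
Tensoring $E$ with a power of $\omega_C$ changes neither $\Delta(F_\bullet)$ nor $\Theta(F_\bullet)$. After such a twist, any rational $\theta>0$ has the form \eqref{theta}. At a Gieseker point, $H^1(E)=0$ implies $H^1(T_{\mathfrak G|C})=0$, so that the Hilbert scheme is smooth there (cf.\ \cite[3.1]{S2}). Near such a point, $\widehat\Hi$ is the graph of a morphism. We obtain

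\begin{Cor}
For every $\chi$ and every rational $\theta>0$, the $\theta$-semistable Gieseker pairs have a normal projective moduli space over $\overline{\mathfrak M}_g$, which compactifies the universal moduli space of semistable bundles. For $d>8r(g-1)$ and $m\gg0$, the quotient $\Hi\catqot_{\Li_m}\SL(V)$ is one of these spaces.
\end{Cor}

\begin{Cor}\label{H}
A Gieseker pair is H-semistable, if and only if $\pi_*E$ is semistable for the canonical polarization and $\Delta(F_\bullet)\ge0$ for all filtrations with $\Theta(F_\bullet)=0$. It is H-stable, if and only if, in addition, $\Delta(F_\bullet)>0$ for the non-trivial ones among them.
\end{Cor}

\begin{proof}
By the Main Theorem of \cite{S2}, H-(semi)stability is $\Li_{a,m}$-(semi)stability for $a\gg0$ after a large twist. So it is $\theta$-(semi)stability for all $\theta\gg0$.

A subsheaf $F\subset E$ satisfies $\chi(F)\le\chi(\pi_*F)$. A subsheaf $F'\subset\pi_*E$ generates a subsheaf $F\subset E$ of the same total rank with $\chi(F)\ge\chi(F')$. By Lemma~\ref{explicit}, $\pi_*E$ is thus semistable, if and only if $\Theta\ge0$ on all filtrations. So the conditions are necessary.

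Assume that they hold. Each non-zero term in $\Theta(F_\bullet)=\sum(\sigma\trk F_j-\chi(F_j))$ is at least $1/(r(2g-2))$. Deleting one $F_j$ from the sequence changes the indices $u_i,u_i'$ by at most one. By Lemma~\ref{explicit}, it changes $\Delta-2r\Theta$ by an amount bounded in terms of $(C,E)$. Deleting all $F_j$ with a non-zero term gives a filtration with $\Theta=0$. Hence, $\Delta(F_\bullet)\ge-c\,\Theta(F_\bullet)$ for a constant $c$, and the conditions are sufficient.
\end{proof}

\begin{Ex}\label{wall}
Let $r\ge2$ and $d=rn>8r(g-1)$ with $n\equiv g\bmod2$. Let $C$ consist of two projective lines $C_1,C_2$ meeting in $g+1$ points. Line bundles $M_\pm$ of bidegree $((n\pm g)/2,(n\mp g)/2)$ are stable. Set $E:=M_+\oplus M_-^{\oplus(r-1)}$. A filtration with $\Theta=0$ consists of direct summands and has $\Delta=0$. So $(C,E)$ is H-semistable. For the filtration with $F_{-1}=0$, $F_0=\ker(E\to M_{-|C_1}^{\oplus(r-1)})$, and $F_1=E$, Lemma~\ref{explicit} gives $\Delta=(r-1)(1-g)$ and $\Theta=(r-1)/2$. The pair is therefore unstable for $\theta<(g-1)/r$. In particular, it is $\Li_m$-unstable, if $\chi\ge r^2$.
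\end{Ex}

\subsection{The degree bound}
We will use the following consequence of Kempf's theorem \cite{Ke}: an unstable point fixed by a reductive subgroup is destabilized by a one parameter subgroup of its centralizer.

\begin{Prop}\label{sharp}
If $g\ge3$ and $d=8r(g-1)$, then $\Hi$ contains a cuspidal curve which is $\Li_m$-semistable for $m\gg0$.
\end{Prop}

\begin{proof}
Let $C$ be irreducible of arithmetic genus $g$ with one cusp, and $U:=H^0(\omega_C^4)$. By Hyeon and Morrison \cite{HM} (see also \cite{BFMV}), $C\subset\Pe(U)$ is Hilbert semistable. Take $V:=U\otimes\C^r$ and $E:=\omega_C^4\otimes\C^r$. This point lies in $\Hi$, because $C$ is smoothable, and it is fixed by $\SL_r$. So it suffices to test one parameter subgroups of $\SL(U)$. For these, the weight for $\Li_m$ is the weight of the $rm$-th Hilbert point of $C\subset\Pe(U)$.
\end{proof}

\subsection{Other components of the Hilbert scheme}

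\begin{Prop}\label{other}
Let $r\ge6$ and $d=r(n+g)$ with $n\ge6rg$. Then $\mathfrak G$ contains a connected reduced curve with Hilbert polynomial $dm+1-g$ which has cusps and rational tails, satisfies $H^1(E)\ne0$, and is $\Li_m$-semistable for $m\gg0$.
\end{Prop}

\begin{proof}
Let $U:=H^0(\Pe_1,\Oh(n))$ and $V:=U^{\oplus r}$, so that $\Pe(U)^r\subset\mathfrak G$. Let $C_0\subset\Pe(U)^r$ be the diagonally embedded rational normal curve. Choose $(r-2)g$ distinct points $p_i\in\Pe_1$. In the osculating plane at $p_i$, choose a curve $Y_i$ with $p_i$ as a smooth point: a cuspidal cubic for $i\le g$, and a line otherwise. Place $Y_i$ in one factor of $\Pe(U)^r$, the other coordinates being $p_i$. As $r\ge6$, this can be done so that each factor receives total degree at most $g+1$. The $Y_i$ are disjoint, and each meets $C_0$ transversally in one point. So $C:=C_0\cup\bigcup Y_i$ has genus $g$ and degree $d$. On the cubics, $E$ has trivial summands, whence $H^1(E)\ne0$.

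The centre of $\GL(U)^r$ fixes $C$ and has weight zero for $\Li_m$. By Kempf's theorem, it suffices to test weights given by filtrations $0\ne U^l_0\subset U^l_1\subset\cdots$ of the summands, $l=1,\dots,r$, where $U^l_j$ is spanned by the vectors of weight at most $j$. Set $q^l_j:=\codim U^l_j$. By \cite[\S2]{Mu}, the coefficient of $m^2/2$ in $\mu_{\Li_m}$ is
$$
W=2r\,\frac{n+g}{n+1}\sum_{l,j}q^l_j-e(C_0)-\sum_ie(Y_i).
$$
Here, $e(\cdot)$ is the multiplicity, on the product of the component with the $t$-line, of the ideal generated by the Pl\"ucker coordinates multiplied by $t^{\rm weight}$.

Let $D^l_j$ be the base divisor of $U^l_j$, $b^l_j$ the number of points in its support, and $c^l_j:=q^l_j-\deg D^l_j\ge0$. On $C_0$, the ideal is the product of the $I_l:=\sum_jt^j\Oh(-D^l_j)$. These are locally monomial. Estimating their Newton polygons by trapezoids gives $e(I_l)\le\sum_j(2\deg D^l_j-b^l_j)$. Cauchy--Schwarz on a common resolution gives $e(C_0)\le r\sum_le(I_l)$.

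Call $Y_i$ \emph{bad} for $(l,j)$, if it lies in the $l$-th factor, $p_i\notin D^l_j$, and $U^l_j\to\Oh(n)_{|3p_i}$ is not surjective. Let $f^l_j$ be the total degree of the bad curves. On $Y_i$, the ideal contains $t^s$, where $s$ is the number of pairs $(l,j)$ for which $p_i\in D^l_j$ or $Y_i$ is bad. So $e(Y_i)\le2s\deg Y_i$, and $\sum_ie(Y_i)\le\sum_{l,j}(6b^l_j+2f^l_j)$. Altogether,
$$
W\ge\sum_{l,j}\Bigl(2r\,\frac{g-1}{n+1}\,q^l_j+2rc^l_j+(r-6)b^l_j-2f^l_j\Bigr).
$$
Each term with $q^l_j>0$ is positive. If $q^l_j>(n+1)/2$, this follows from $r(g-1)\ge2(g+1)\ge2f^l_j$. Otherwise, $H^0(\Oh(n)(-D^l_j))$ surjects onto $\bigoplus_{p_i\notin D^l_j}\Oh(n)_{|3p_i}$. The bad curves then impose independent conditions on $U^l_j$, so that $f^l_j\le3c^l_j$.

Thus, $W>0$ for all non-central one parameter subgroups of $\GL(U)^r$. As in Remark~\ref{finite} (b), the same holds for $\mu_{\Li_m}$, if $m\gg0$.
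\end{proof}

\end{document}
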